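\documentclass[12pt, reqno]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title[Genus one fibrations and cancellation]
{Chow motives of genus one fibrations\\ by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawabe proved that a minimal genus $1$ fibration $X \to C$ and its Jacobian
fibration $J \to C$ have isomorphic rational Chow motives, in every
characteristic. We give a short proof. A finite map of generic fibers shows
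that the two motives agree up to copies of the Lefschetz motive, and these
cancel because $\chi(\OO_X) = \chi(\OO_J)$. We prove this equality directly as
well, allowing wild fibers and quasi-elliptic fibrations. As an application, we
recover the Kimura-finiteness of surfaces not of general type with $p_g = 0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
We work over an algebraically closed field $k$ of characteristic $p \geq 0$.
A \textit{fibration} is a morphism $f : X \to C$ from a smooth projective
surface to a smooth projective curve with $f_*\OO_X = \OO_C$.
Write $K = k(C)$, and $X_K$ for the generic fiber. We call $f$
\begin{enumerate}
\item a \textit{genus $1$ fibration} if the regular curve $X_K$ is
geometrically integral of arithmetic genus $1$;
\item \textit{elliptic} or \textit{quasi-elliptic} according as this genus $1$
curve is smooth or not;
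\item \textit{minimal} if no fiber contains a $(-1)$-curve.
\end{enumerate}
The \textit{Jacobian fibration} $j : J \to C$ of a genus $1$ fibration is the
minimal fibration whose generic fiber is the regular compactification of
$\Pic^0_{X_K/K}$. It has a section, whereas $f$ may have multiple fibers, even
wild ones.

The comparison of cycles on $X$ and $J$ began in 1976, when
Bloch--Kas--Lieberman showed over $\mathbb{C}$ that the Albanese kernel of $X$
vanishes if that of $J$ does \cite[Prop.~4]{BKL}. In 1992, Coombes obtained
$h(X) \cong h(J)$ for elliptic Enriques surfaces \cite[Prop.~3.1]{Coombes}.
In 2022, Kawabe settled the general case \cite{Kawabe}.

Kawabe's proof compares the summands of the refined Chow--K\"unneth
decompositions one at a time. For $h_1$ and $h_3$, it constructs an isogeny of
Picard varieties from a refined Mordell--Weil theorem. For the algebraic part
of $h_2$, it quotes $\rho(X) = \rho(J)$ from \cite{CD}, with \cite{LLR} as the
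main input. For the transcendental part, it spreads out an isomorphism
$h(X_K) \cong h(J_K)$ by relative correspondences, and appeals to
\cite{KawabeQE} in the quasi-elliptic case. The aim of this paper is a proof
that needs none of these steps.

\subsection{Main theorems of this paper}
Both theorems below are due to Kawabe \cite[Thms.~1.4 and 1.7]{Kawabe}.
Our contribution is the proof.

\begin{thm}[= Theorem \ref{main}] \label{intro main}
For every minimal genus $1$ fibration $X \to C$ over $k$, with Jacobian
fibration $J \to C$, the Chow motives $h(X)$ and $h(J)$ with
$\QQ$-coefficients are isomorphic.
\end{thm}

The argument has two independent parts. Let $\LL$ be the Lefschetz motive.
\begin{enumerate}
\item We show that
$h(X) \oplus \LL^{\oplus a} \cong h(J) \oplus \LL^{\oplus b}$ for some $a, b$.
In the elliptic case, $X_K$ maps to $J_K$ by a twisted form of multiplication
by $n$. In the quasi-elliptic case, both curves map purely inseparably to
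$\PP^1_K$. For each of these maps $g$, the correspondence $g^*g_*$ is a
multiple of the diagonal up to products of fiber components, and such products
factor through $\LL$.
\item We show that $\chi(\OO_X) = \chi(\OO_J)$. The difference is a sum of
local terms. A line bundle without cohomology near a fiber of $X$ gives the
local term one sign, and such a line bundle on $J$ gives it the opposite sign.
\end{enumerate}
Noether's formula then gives $a = b$, and $\LL$ can be cancelled because its
endomorphism ring is a field.

Several ingredients are borrowed. The map $X_K \to J_K$ is the one used in
\cite{BKL}; it is applied to relative motives of torsors under abelian schemes
in \cite[Appendix~A]{BMSY}. The use of Frobenius and Tsen's theorem on
quasi-elliptic surfaces is classical; see \cite{BM3} and \cite{KawabeQE}.
Isomorphism up to Tate summands is studied with integral coefficients by
Lin--Sechin--Shinder \cite{LSS}, whose Section~4 concerns curves and elliptic
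surfaces. The last, formal step of our Proposition \ref{criterion} is a case of
a criterion of Heller recalled in \cite[Prop.~2.1]{LSS}.
The equality in (2) is known: see \cite[Prop.~5.3.6]{CD} and
\cite[Thm.~4.2]{LLR}, the latter resting on a study of Lie algebras of N\'eron
models. We do not know a reference for the proof given here, but line bundles
without cohomology play a similar normalizing role in \cite{Faltings}.

The second theorem is an application of the first.

\begin{thm}[= Theorem \ref{kimura}] \label{intro kimura}
A smooth projective surface over $k$ with $p_g = 0$ and $\kappa < 2$ has a
Kimura-finite Chow motive.
\end{thm}

\subsection{Organization}
Section 2 contains two general facts on Lefschetz summands, and Section 3
proves $\chi(\OO_X) = \chi(\OO_J)$. Theorems \ref{intro main} and
\ref{intro kimura} are proved in Sections 4 and 5. No result of \cite{Kawabe},
\cite{KawabeQE} or \cite{LLR} is used.

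\subsection{Conventions and terminology}
Surfaces are smooth, projective and connected. Chow groups and motives have
$\QQ$-coefficients, and $h$ is contravariant. We have
$\mathrm{End}(\LL) = \QQ$. For a surface $S$, both $\mathrm{Hom}(\LL, h(S))$
and $\mathrm{Hom}(h(S), \LL)$ are $\CH^1(S)$, and blowing up a point of $S$
adds one copy of $\LL$ to $h(S)$ \cite{Manin}. We write $K_S$ for a canonical
divisor and $e(S)$ for the $\ell$-adic Euler characteristic. For a scheme over
$C$, a subscript denotes base change.

\section{Chow motives}

In this section, we explain how Lefschetz summands arise and how to remove
them. Write $M \sim N$ if
$M \oplus \LL^{\oplus a} \cong N \oplus \LL^{\oplus b}$ for some $a, b \geq 0$.
This is an equivalence relation on motives.

\begin{prop} \label{criterion}
Let $S \to C$ and $T \to C$ be fibrations, and let $g : S_K \to T_K$ be a
finite $K$-morphism of degree $d$. Assume that
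\begin{equation} \label{diagonal}
[S_K \times_{T_K} S_K] = d\,[\Delta_{S_K}]
\quad \text{in} \quad \CH_1(S_K \times_K S_K).
\end{equation}
Then $h(S) \sim h(T)$.
\end{prop}

\begin{proof}
Blowing up closed points of $S$ changes neither $S_K$ nor the class of $h(S)$
under $\sim$. So we may assume that $g$ extends to a $C$-morphism
$g : S \to T$. Since $g_*g^* = d$, the endomorphism
$\varepsilon = \mathrm{id} - d^{-1}g^*g_*$ of $h(S)$ is a projector, and
\[ h(S) \cong h(T) \oplus \mathrm{Im}(\varepsilon). \]

As a correspondence, $g^*g_*$ is $(g \times g)^*[\Delta_T]$
\cite[Prop.~16.1.1]{Fulton}. The refined pull-back \cite[\S 6.2]{Fulton} lifts
this class to a $2$-cycle class $Z$ on $S \times_T S \subset S \times_C S$.
Over a dense open subset of $C$ the map $g$ is flat, and there $Z$ is the
fundamental class of $S \times_T S$. By (\ref{diagonal}), the class
$[\Delta_S] - d^{-1}Z \in \CH_2(S \times_C S)$ therefore vanishes on the
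generic fiber. By the localization sequence, it comes from finitely many closed
fibers $S_c \times S_c$. These have dimension $2$, so
\[ \varepsilon = \sum_{i=1}^{r} q_i\,[E_i \times E_i'] \]
with $q_i \in \QQ$ and with $E_i, E_i'$ components of fibers. Each term factors
through $\LL$. Hence the identity of $\mathrm{Im}(\varepsilon)$ factors through
$\LL^{\oplus r}$, that is, $\mathrm{Im}(\varepsilon)$ is a direct summand of
$\LL^{\oplus r}$. An idempotent in $\mathrm{End}(\LL^{\oplus r}) = M_r(\QQ)$ is
diagonalizable, so $\mathrm{Im}(\varepsilon)$ is a sum of copies of $\LL$.
\end{proof}

The next lemma is the usual cancellation property of an object with local
endomorphism ring (cf.\ \cite{Evans}).

\begin{lem} \label{cancel}
If $M \oplus \LL \cong N \oplus \LL$, then $M \cong N$.
\end{lem}

\begin{proof}
Write the isomorphism as
$\phi = \left(\begin{smallmatrix} \alpha & \beta \\ \gamma & \delta
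\end{smallmatrix}\right)$, where $\delta \in \mathrm{End}(\LL) = \QQ$.
If $\delta = 0$, the component $\beta' : \LL \to M$ of $\phi^{-1}$ satisfies
$\gamma\beta' = 1$, so
$\phi \circ \left(\begin{smallmatrix} 1 & \beta' \\ 0 & 1
\end{smallmatrix}\right)$ has lower right entry $1$. Thus we may assume
$\delta \neq 0$. Row and column operations turn $\phi$ into
$\mathrm{diag}(\alpha - \beta\delta^{-1}\gamma,\ \delta)$, so
$\alpha - \beta\delta^{-1}\gamma : M \to N$ is an isomorphism.
\end{proof}

\section{Genus one fibrations and Jacobian fibrations}

In this section, $X \to C$ is a minimal genus $1$ fibration and $J \to C$ is
its Jacobian fibration. Our goal is the following equality.

\begin{thm} \label{chi}
$\chi(\OO_X) = \chi(\OO_J)$.
\end{thm}

\subsection{Closed fibers}
We use three classical facts about a fibration $S \to C$.
\begin{itemize}
\item[(F1)] (Zariski's lemma \cite[Cor.~2.6]{Badescu}).
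If a divisor supported on a fiber has intersection number $0$ with every
component of that fiber, then it is a rational multiple of the fiber.
\item[(F2)] (Canonical bundle formula \cite[Thm.~2]{BM2}).
If $S \to C$ is minimal of genus $1$, then $K_S$ is numerically a rational
multiple of a fiber. If there is a section, the multiple is
$2p_a(C) - 2 + \chi(\OO_S)$.
\item[(F3)] (Mumford's lemma \cite[Thm.~7.8]{Badescu}).
Let $S \to C$ be minimal of genus $1$, and write a fiber as $mD$, where $m$ is
the gcd of its multiplicities. If a line bundle on $D$ has degree $0$ on every
component and has a nonzero section, then it is trivial.
\end{itemize}

\subsection{Generic fibers}
The only relation between $X$ and $J$ needed in this section is the following.

\begin{lem} \label{abel}
There are a finite separable extension $K'/K$ and a $K'$-isomorphism
$\psi : X_{K'} \to J_{K'}$ with this property. For every field $F \supset K$
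with $\mathrm{Br}(F) = 0$, there is a group isomorphism
$\theta : \Pic^0(X_F) \to \Pic^0(J_F)$ such that $L$ and $\theta(L)$ correspond
under $\psi$ after base change to $F \otimes_K K'$.
\end{lem}

\begin{proof}
Let $G = \Pic^0_{X_K/K} \subset J_K$. The smooth locus of $X_K$ has a point
$x_0$ over some finite separable extension $K'$. By Abel's theorem for curves
of arithmetic genus $1$ \cite[II.2]{DR}, the map $x \mapsto \OO(x - x_0)$
identifies the smooth locus of $X_{K'}$ with $G_{K'}$. The curves $X_{K'}$ and
$J_{K'}$ are regular because $K'/K$ is separable, so this map extends to an
isomorphism $\psi$.

Consider the $K$-morphism $\theta : G \to \Pic^0_{J_K/K}$,
$y \mapsto \OO((y) - (0))$. We have
$\psi^*\theta(\psi(x)) = \OO(x - x_0) = \psi(x)$. Thus $\theta_{K'}$ is inverse
to $\psi^*$, and $\theta$ is an isomorphism of group schemes. Now take
$F$-points; these are classes of line bundles because $\mathrm{Br}(F) = 0$.
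\end{proof}

In particular, $J \to C$ is a genus $1$ fibration, and it is elliptic exactly
when $X \to C$ is.

\subsection{Proof of Theorem \ref{chi}}
The letter $S$ stands for either $X$ or $J$, and $s : S \to C$ for its
fibration.

\medskip
\textbf{Step 1. Reduce to a local equality.}
Let $\pi : C' \to C$ be the normalization of $C$ in $K'$, and let $d$ be its
degree. Choose a fibration $Y \to C'$ with generic fiber $X_{K'}$. After
blowing up $Y$, the projection $X_{K'} \to X_K$ and the map
$X_{K'} \to J_K$ induced by $\psi$ extend to morphisms $u_S : Y \to S$.
Define a complex $A_S$ on $S$ by the exact triangle
\begin{equation} \label{triangle}
s^*\pi_*\OO_{C'} \longrightarrow Ru_{S*}\OO_Y \longrightarrow A_S
\xrightarrow{\ +1\ } .
\end{equation}
Over a dense open subset of $C$ we have $Y = S \times_C C'$. So the cohomology
sheaves of $A_S$ are supported on finitely many closed fibers. Let $a_S(c)$ be
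the contribution of the fiber $S_c$ to $\chi(A_S)$.

The complex $Rs_*\OO_S$ has rank $\chi(\OO_{S_K}) = 0$, and $\pi_*\OO_{C'}$ is
locally free of rank $d$. The projection formula and Riemann--Roch on $C$ give
$\chi(s^*\pi_*\OO_{C'}) = d\,\chi(\OO_S)$. Hence
\[ \chi(\OO_Y) = d\,\chi(\OO_S) + \sum_{c} a_S(c), \]
and it suffices to prove $a_X(c) = a_J(c)$ for every closed point $c \in C$.

Fix $c$, and put $R = \widehat{\OO}_{C,c} = k[[t]]$ and $F = k((t))$. Then
$\mathrm{Br}(F) = 0$ \cite[X, \S 7]{Serre}, so Lemma \ref{abel} applies.
For $W = X$, $J$ or $Y$, the scheme $W_R = W \times_C \mathrm{Spec}(R)$ is
regular. Let $P_W \subset \Pic(W_R)$ be the group of line bundles of degree $0$
on every component of the closed fiber $W_c$. Then $u_S^*P_S \subset P_Y$.
By Riemann--Roch on curves,
\begin{equation} \label{twist}
\chi(\mathcal{F} \otimes L) = \chi(\mathcal{F})
\quad \text{for $L \in P_W$ and $\mathcal{F}$ coherent with support in $W_c$.}
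\end{equation}

\medskip
\textbf{Step 2. Compare the local terms by means of line bundles.}
Call $L \in P_X$ and $M \in P_J$ \textit{partners} if $\theta(L_F) = M_F$.
We claim that for partners with $L_F$ nontrivial,
\begin{equation} \label{compare}
a_X(c) - d \dim_k H^1(X_R, L) = a_J(c) - d \dim_k H^1(J_R, M).
\end{equation}

A nontrivial line bundle of degree $0$ on the genus $1$ curve $X_F$ has no
cohomology. So the torsion-free module $H^0(X_R, L)$ is zero, and
$H^1(X_R, L)$ has finite length. Restrict (\ref{triangle}) to $X_R$ and tensor
it with $L$; its first term becomes $L^{\oplus d}$. By (\ref{twist}), the left
side of (\ref{compare}) is $\chi(Y_R, u_X^*L)$, where dimensions are taken over
$k$. In the same way, the right side is $\chi(Y_R, u_J^*M)$.

By Lemma \ref{abel}, the bundles $u_X^*L$ and $u_J^*M$ are isomorphic on $Y_F$.
Thus $u_J^*M \cong u_X^*L \otimes \OO(V)$ for a divisor $V$ supported on $Y_c$.
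Adding a multiple of $\mathrm{div}(t)$, we make $V$ effective. Both bundles lie
in $P_Y$, so by (F1), $V$ is a $\QQ$-linear combination of fibers of
$Y \to C'$. These fibers have arithmetic genus $1$, whence
$(V^2) = (V \cdot K_Y) = 0$. Using (\ref{twist}) and adjunction, we get
\[
\chi(u_J^*M) - \chi(u_X^*L) = \chi(u_J^*M|_V) = \chi(\OO_V)
= -\tfrac12\,\bigl(V \cdot (V + K_Y)\bigr) = 0 .
\]
This proves (\ref{compare}).

\medskip
\textbf{Step 3. Find partners.}
We show that the image of $P_S$ in $\Pic^0(S_F)$ has finite index.
Write $S_c = \sum_{i=1}^r m_iE_i$. An element of $\Pic^0(S_F)$ extends to the
regular scheme $S_R$, uniquely up to twists by the $\OO(E_i)$. The multidegree
of an extension lies in the lattice
$\Lambda = \{ (d_i) \in \mathbb{Z}^r \mid \sum m_id_i = 0 \}$.
By (F1), the multidegrees of the $\OO(E_i)$ span a sublattice
$\Lambda' \subset \Lambda$ of rank $r - 1$. So the cokernel of
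$P_S \to \Pic^0(S_F)$ embeds in the finite group $\Lambda/\Lambda'$.

Consequently, the elements of $P_X$ that have a partner form a subgroup $P_X'$
of finite index. The same holds in $P_J$.

\medskip
\textbf{Step 4. Choose a line bundle without cohomology.}
Write $X_c = mD$ as in (F3). By (F2) and adjunction, $\chi(\OO_D) = 0$, so
$h^1(\OO_D) > 0$. Line bundles of multidegree $0$ on $D$ are the $k$-points of
a smooth algebraic group of dimension $h^1(\OO_D)$, so there are infinitely
many of them. All of them lift to $P_X$, by the vanishing of coherent $H^2$ on
curves and Grothendieck's existence theorem. Therefore $P_X'$ has infinite
image in $\Pic(D)$, and we can choose $L \in P_X'$ such that
\[ L(-iD)|_D \not\cong \OO_D \quad \text{for} \quad 0 \leq i < m. \]
These $m$ line bundles have multidegree $0$. They have $H^0 = 0$ by (F3), and
then $H^1 = 0$ by (\ref{twist}). They are the graded pieces of a filtration of
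$L|_{X_c}$, which therefore has no cohomology. So $t$ acts bijectively on the
finite $R$-modules $H^i(X_R, L)$, and these vanish by Nakayama's lemma.
In particular, $L_F$ is nontrivial.

Now (\ref{compare}), applied to $L$ and a partner, gives $a_X(c) \leq a_J(c)$.
Since $J \to C$ is also minimal of genus $1$, we may repeat this step with $X$
and $J$ exchanged, and obtain $a_J(c) \leq a_X(c)$. \qed

\section{Chow motives of genus one fibrations}

We can now prove the first main theorem.

\begin{thm} \label{main}
For every minimal genus $1$ fibration $f : X \to C$ over $k$, with Jacobian
fibration $J \to C$, we have $h(X) \cong h(J)$.
\end{thm}

\begin{proof}
We first show $h(X) \sim h(J)$ by checking (\ref{diagonal}), and then cancel.

\medskip
\textbf{Step 1. The elliptic case.}
Here $J_K = \Pic^0_{X_K/K}$. Take a divisor $H$ of degree $n > 0$ on $X_K$, and
define
\[ g : X_K \longrightarrow J_K, \qquad x \longmapsto \OO(nx - H). \]
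Base change to $\overline{K}$ is injective on Chow groups with
$\QQ$-coefficients, so we may check (\ref{diagonal}) over $\overline{K}$.
There $\psi$ identifies $X_{\overline{K}}$ with the elliptic curve
$E = J_{\overline{K}}$, and $g$ becomes multiplication by $n$ followed by a
translation. So $g$ has degree $n^2$. Let $\nu : E \times E \to E$ be the
difference map, which is flat. The fiber product in (\ref{diagonal}) is the
scheme $\nu^{-1}(E[n])$, and the diagonal is $\nu^{-1}(0)$. Whether or not $p$
divides $n$, the divisor $E[n]$ has degree $n^2$, and $n((y) - (0))$ is
principal for every point $y$ of its support. Hence $[E[n]] = n^2[0]$ in
$\CH_0(E)$. Pulling back by $\nu$ gives (\ref{diagonal}), and Proposition
\ref{criterion} gives $h(X) \sim h(J)$.

\medskip
\textbf{Step 2. The quasi-elliptic case.}
Here $p > 0$. Let $S$ be $X$ or $J$. Over the perfect closure of $K$, the curve
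$S_K$ becomes singular, so its normalization is a smooth curve of genus $0$.
This curve and its map to $S_K$ are defined over $K^{1/q}$ for some power $q$
of $p$. By Tsen's theorem it is a projective line over $K^{1/q}$, so
$K^{1/q} \cdot k(S) = K^{1/q}(w)$ for some $w$. Taking $q$-th powers, we get
$K \cdot k(S)^q = K(w^q)$. Thus $w^q$ defines a finite purely inseparable
morphism
\[ g : S_K \longrightarrow \PP^1_K . \]
The fiber product in (\ref{diagonal}) is supported on the diagonal, and
projection to a factor shows that its multiplicity is $\deg(g)$. By Proposition
\ref{criterion},
\[ h(X) \sim h(\PP^1 \times C) \sim h(J). \]

\medskip
\textbf{Step 3. Cancel the Lefschetz motives.}
In both cases we have
$h(X) \oplus \LL^{\oplus a} \cong h(J) \oplus \LL^{\oplus b}$ for some $a, b$.
Taking $\ell$-adic cohomology gives $e(X) + a = e(J) + b$. By (F2),
$(K_X^2) = (K_J^2) = 0$. Noether's formula and Theorem \ref{chi} now give
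\[ e(X) = 12\chi(\OO_X) = 12\chi(\OO_J) = e(J). \]
So $a = b$, and applying Lemma \ref{cancel} $a$ times yields
$h(X) \cong h(J)$.
\end{proof}

\section{Chow motives of surfaces not of general type with $p_g = 0$}

In this section, we deduce the second main theorem by passing to the Jacobian
fibration, as in \cite{BKL} and \cite{Kawabe}.
A motive is \textit{Kimura-finite} if it has the form $M_+ \oplus M_-$ with
$\wedge^n M_+ = \mathrm{Sym}^n M_- = 0$ for some $n$. Motives of curves are
Kimura-finite, and the property passes to direct sums, tensor products and
direct summands \cite{Kimura}. If a surface is rationally dominated by a
product of two curves, its motive is a summand of the motive of an iterated
blow-up of that product, and so is Kimura-finite.

\begin{thm} \label{kimura}
If $X$ is a surface over $k$ with $p_g(X) = 0$ and $\kappa(X) < 2$, then $h(X)$
is Kimura-finite.
\end{thm}

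\begin{proof}
A surface with $\kappa = -\infty$ is birationally ruled
\cite[Thm.~13.2]{Badescu}. So we may assume $\kappa(X) \geq 0$ and, by the
blow-up formula, that $X$ is minimal. If $\kappa(X) = 0$, then $X$ is Enriques,
hyperelliptic or quasi-hyperelliptic \cite{BM2}. These surfaces, and those with
$\kappa = 1$, carry a genus $1$ fibration $X \to C$
\cite[Thms.~8.6, 9.9 and 10.17]{Badescu}. Let $j : J \to C$ be its Jacobian
fibration. By Theorem \ref{main}, it is enough to dominate $J$ rationally by a
product of curves. By Theorem \ref{chi},
\[ \chi(\OO_J) = \chi(\OO_X) = 1 - h^1(\OO_X) \leq 1 - p_a(C). \]

If $\chi(\OO_J) > 0$, then $\chi(\OO_J) = 1$ and $C = \PP^1$. By (F2), $-K_J$
is numerically a fiber. So $\kappa(J) = -\infty$ and $J$ is birationally ruled.

If $j$ is quasi-elliptic, then $k(J) \subset K^{1/q}(w)$ by Step 2 of the proof
of Theorem \ref{main}, and the larger field is that of a product of curves.

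Finally, let $j$ be elliptic with $\chi(\OO_J) \leq 0$. The discriminant of its
Weierstrass model is a nonzero section of a line bundle of degree
$12\chi(\OO_J)$ on $C$ \cite[Ch.~V]{CD}, so it vanishes nowhere. The modular
invariant of $J_K$ is then regular on $C$, hence constant. So $J_K$ becomes
isomorphic to a constant elliptic curve $E$ over the function field of a finite
cover $C''$ of $C$, and $E \times C''$ dominates $J$ rationally.
\end{proof}

\end{document}
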